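\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newcommand{\pf}{\noindent{\bf Proof:}\, }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\st}{{\rm st}}

\begin{document}

\title{Star arboricity and incidence coloring of graphs\\ with bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em star arboricity} of a graph is the least number of star forests that cover its edges.
The {\em incidence chromatic number} is the analogous parameter for the digraph obtained by directing
every edge both ways. We prove that the largest star arboricity of a graph with maximum degree $\Delta$ is
$\frac12\Delta+\frac12\ln\Delta+O(\ln\ln\Delta)$, and that the largest incidence chromatic number is
$\Delta+\ln\Delta+O(\ln\ln\Delta)$. This closes the gap in the logarithmic term left by Algor and Alon,
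by Alon, McDiarmid and Reed, and by Guiduli. We also prove that the largest star arboricity of a graph with
arboricity $k$ and maximum degree $\Delta$ is $k+(1+o(1))(\ln k+2\sqrt{\ln\Delta})$ whenever
$3k\le\Delta\le e^{o(k^2)}$. The main tool is Yuster's two-phase use of the Lov\'asz Local Lemma.\\
{\bf AMS classification codes:} 05C15, 05C70, 05D40
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. Hypergraphs may have repeated edges.
A {\em star forest} is a forest whose components are stars.
The {\em star arboricity} $\st(G)$ is the least number of star forests that cover the edges of $G$,
and the {\em arboricity} $a(G)$ is the least number of forests that do so.
A forest splits into two star forests, so $a(G)\le\st(G)\le 2a(G)$.

A {\em galaxy coloring} of a digraph is a coloring of its arcs such that, at every vertex, the entering arcs
have distinct colors and none of these colors appears on a leaving arc. Each color class is then a star forest
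directed away from its centers. Thus $\st(G)$ is the least number of colors in a galaxy coloring of some orientation of $G$.
The {\em incidence chromatic number} $\chi_i(G)$ is the least number of colors in a galaxy coloring of the digraph
obtained by replacing each edge of $G$ with two opposite arcs. This is equivalent to the original definition in \cite{BM}.

Let $\st(\Delta)$ and $\chi_i(\Delta)$ be the maxima of these parameters over graphs with maximum degree at most $\Delta$.
Counting the edges of a regular graph gives $\st(\Delta)>\Delta/2$ and $\chi_i(\Delta)>\Delta$.
The problem is to find how many colors are needed beyond these trivial bounds. We determine this number asymptotically.

\begin{theo}\label{t1}
For all sufficiently large $\Delta$,
$$
\left|\st(\Delta)-\frac{\Delta+\ln\Delta}{2}\right|\le\frac52\ln\ln\Delta+12,
\qquad
\left|\chi_i(\Delta)-(\Delta+\ln\Delta)\right|\le 5\ln\ln\Delta+18 .
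$$
\end{theo}

Let $\st(k,\Delta)$ be the maximum star arboricity of a graph with arboricity at most $k$ and maximum degree at most $\Delta$.

\begin{theo}\label{t2}
Let $k\to\infty$, and let $\Delta=\Delta(k)$ satisfy $\Delta\ge 3k$ and $\ln\Delta=o(k^2)$. Then
$$
\st(k,\Delta)=k+(1+o(1))\left(\ln k+2\sqrt{\ln\Delta}\right).
$$
\end{theo}

Algor and Alon \cite{AA} proved that $\st(\Delta)\ge\Delta/2+\Omega(\log\Delta)$.
Alon, McDiarmid and Reed \cite{AMR} proved that $\st(G)\le a(G)+O(\log\Delta)$, and hence $\st(\Delta)=\Delta/2+\Theta(\log\Delta)$.
They, and Kurek \cite{Ku}, also showed that $\st(G)=2a(G)$ is possible when the degree is unrestricted.
Brualdi and Massey \cite{BM} conjectured that $\chi_i(\Delta)\le\Delta+2$. Guiduli \cite{Gu} disproved this by showing that
$\Delta+\Omega(\log\Delta)\le\chi_i(\Delta)\le\Delta+20\log\Delta+84$.
To our knowledge, these are the best previous general bounds for large $\Delta$.
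Theorem \ref{t1} determines both logarithmic terms. Theorem \ref{t2} shows that, for fixed arboricity, the excess over $k$
is governed by $\sqrt{\ln\Delta}$ rather than by $\ln\Delta$.

As in \cite{AMR,Gu}, every vertex receives a random list of colors in which it may serve as a center, and Hall's theorem
then colors the entering arcs. With lists of nearly optimal size, some colors are missing from some neighborhoods.
We repair this with the idea that Yuster \cite{Yu} used for strong colorings of hypergraphs.
A first application of the Local Lemma ensures that only a small fraction of the colors are needed in the vicinity of any one vertex.
In a second application, each vertex chooses from just those colors. A different two-stage coloring was used for the domatic number in \cite{FHKS}.
Here it is not enough that each color appears in each neighborhood, and we need Hall's condition for all sets of colors at once.

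Section 2 proves the upper bounds and Section 3 gives the matching constructions. Section 4 lists some consequences and remaining questions.

\section{Proof of the upper bounds}
We use the following standard tools; for the first and the Chernoff bound see \cite{AS}.

\begin{lemma}[The Local Lemma \cite{EL}]\label{lll}
Suppose that each event in a finite family has probability at most $p$ and is mutually independent of all but at most $d$
of the others. If $ep(d+1)\le1$, then with positive probability none of the events occurs.
\end{lemma}

The Chernoff bound states that a sum $Y$ of independent indicators satisfies $\Pr[Y\le E[Y]-b]\le e^{-b^2/(2E[Y])}$ for $b\ge0$.
We use Hall's theorem in the following form. Suppose that each $u\in U$ has a list of colors, and that for every $J\subseteq U$ the lists
of $J$ contain at least $(|J|-m)/h$ colors in total. Then all but at most $m$ elements of $U$ can be colored from their lists
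so that no color is used more than $h$ times.

The next observation (cf.\ \cite{AMR,Gu}) disposes of the arcs left uncolored.

\begin{lemma}\label{left}
A digraph with maximum indegree at most $m$ has a galaxy coloring with $3m$ colors.
\end{lemma}
\pf Split the arcs into $m$ digraphs of maximum indegree at most $1$. Each component of such a digraph contains at most one cycle,
so its vertices can be properly $3$-colored. Give each arc the color of its head. \qed

Suppose that vertices draw colors from $[q]=\{1,\ldots,q\}$. For a vertex set $f$ and $X\subseteq[q]$, let $N_f(X)$ be the set of
vertices of $f$ that have drawn a color of $X$.

\begin{lemma}\label{draw}
Let $h\in\{1,2\}$, $q\ge k$, $t\ge60$ and $\mu=hkt/q\ge1$. Let $|f|=hk$, and let every vertex of $f$ draw $t$ colors from $[q]$,
uniformly and independently, with repetitions allowed.
\begin{enumerate}
\item[(a)] If $|X|=x\le k$, then $\Pr[|N_f(X)|\le hx]\le\left(e\mu^he^{-(1-x/k)\mu}\right)^x$.
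\item[(b)] Let $j\ge5$ and $\rho=(j+t+1)/q\le e^{-2}$. The probability that some $j$ vertices of $f$ draw at most $j+t+1$
different colors between them is at most $\rho^{tj/2}$.
\end{enumerate}
\end{lemma}
\pf (a) For $y\le hx$,
$$
\Pr[|N_f(X)|=y]\le\binom{hk}{y}\left(\frac{xt}{q}\right)^y\left(1-\frac xq\right)^{t(hk-y)}
\le\mu^{hx}\,\frac{x^y}{y!}\,e^{-(1-x/k)\mu x}.
$$
Now sum over $y$.

(b) Put $y=j+t+1$. The probability is at most $\binom{hk}{j}\binom qy\rho^{tj}$. Since $t\ge60$ and $\rho\le e^{-2}$,
$$
\binom{hk}{j}\le\left(\frac{2e(t+2)}{\rho}\right)^j\le\rho^{-j-tj/20},\qquad
\binom qy\le\left(\frac e\rho\right)^y\le\rho^{-3y/2}.
$$
Finally, $tj-j-tj/20-3y/2\ge0.65tj-3j\ge tj/2$. \qed

From now on $k$ is sufficiently large.

\subsection{The case of bounded degree}
Both upper bounds of Theorem \ref{t1} follow from one statement about hypergraphs. Fix $h\in\{1,2\}$ and put
$$
t=\left\lceil\frac{\ln k+5\ln\ln k+1}{h}\right\rceil,\qquad q=k+t+1,\qquad\mu=\frac{hkt}{q}.
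$$
Then $\ln k+5\ln\ln k\le\mu\le ht\le2\ln k$ and $q\le2k$.

\begin{lemma}\label{main}
Let $H$ be an $hk$-uniform hypergraph with maximum degree at most $hk$. There are lists $L(u)\subseteq[q]$ of size at most $t+1$
with the following property. For every edge $f$ and every $X\subseteq[q]$ with $|X|\le k$, at least $h|X|-5$ vertices of $f$
have a color of $X$ in their lists.
\end{lemma}

The first phase chooses $t$ colors of each list and the second phase chooses the last one.
The third phase turns the lists into galaxy colorings.

\subsubsection{First Phase}
Every vertex draws $t$ colors from $[q]$. A color is {\em scarce} in an edge $f$ if fewer than $h$ of the draws made in $f$ are equal to it.
Let $S(u)$ be the set of colors that are scarce in some edge containing $u$.

\begin{lemma}\label{first}
The draws can be chosen so that the following hold.
\begin{enumerate}
\item $|N_f(X)|\ge h|X|-5$ for every edge $f$ and every $X$ with $\ln k\le|X|\le k$.
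\item $|N_f(X)|\ge h|X|-5$ for every edge $f$ and every $X$ with $|X|<\ln k$ that contains no color scarce in $f$.
\item $|S(u)|<k/\ln^3k$ for every vertex $u$.
\end{enumerate}
\end{lemma}
\pf Make all draws uniformly and independently. Let $A_f$, $B_f$ and $C_u$ be the events that the first, second and third
condition fails at $f$ or at $u$. For $x\le k/\mu$, Lemma \ref{draw}(a) gives
\begin{equation}\label{small}
\sum_{|X|=x}\Pr[|N_f(X)|\le hx]\le\left(qe^2\mu^2e^{-\mu}\right)^x\le\left(\frac{8e^2}{\ln^3k}\right)^x\le(\ln k)^{-2x}.
\end{equation}

\begin{claim}
$\Pr[A_f]<k^{-5}$.
\end{claim}
\pf We consider three ranges of $x=|X|$. By (\ref{small}), the range $\ln k\le x\le k/\mu$ contributes at most $2(\ln k)^{-2\ln k}$.

For $k/\mu<x\le0.995k$ we have $\binom qx\le(2e\mu)^x$. By Lemma \ref{draw}(a), each such $x$ contributes at most
$(2e^2\mu^3e^{-\mu/200})^x\le2^{-k/\mu}$.

Finally, let $0.995k<x\le k$ and suppose that $|N_f(X)|\le hx-6$. Then some $j=h(k-x)+6$ vertices of $f$ make all their draws outside $X$,
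that is, in a set of $q-x\le j+t+1$ colors. Here $(j+t+1)/q\le e^{-4}$. By Lemma \ref{draw}(b), this range contributes at most
$\sum_{j\ge6}e^{-2tj}\le2k^{-6}$. \qed

\begin{claim}
$\Pr[B_f]<k^{-5}$.
\end{claim}
\pf Fix $X$ with $1\le x=|X|<\ln k$. For each vertex of $f$, expose its draws in order and stop when one of them lands in $X$.
This determines $N_f(X)$. Suppose that $|N_f(X)|\le hx-6$. Then at most $hxt$ draws in $f$ remain unexposed.
If no color of $X$ is scarce, at least six of these must land in $X$. The conditional probability of this is at most
$(hxt\cdot x/q)^6\le(2\ln^3k/k)^6$. Summing over $X$ and using (\ref{small}), we get
$\Pr[B_f]\le(2\ln^3k/k)^6<k^{-5}$. \qed

\begin{claim}
$\Pr[C_u]<k^{-5}$.
\end{claim}
\pf We adapt the corresponding computation in \cite{Yu}. Let $z=\lceil k/\ln^3k\rceil$.
Fix distinct colors $c_1,\ldots,c_z$ and edges $f_1,\ldots,f_z$ containing $u$. The edges need not be distinct.
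Let $Y$ be the sum over $i$ of the number of draws in $f_i$ that are equal to $c_i$.
If each $c_i$ is scarce in $f_i$, then $Y\le z$.

Suppose that a vertex lies in $f_i$ for exactly $w$ indices $i$. As the colors are distinct, each of its draws adds $1$ to $Y$
with probability $w/q$ and adds $0$ otherwise. The sum of $w/q$ over all draws is $z\mu$. Therefore
$$
\Pr[Y\le z]\le\mu^zE[\mu^{-Y}]\le\mu^ze^{-(1-1/\mu)z\mu}=(e\mu e^{-\mu})^z .
$$
There are at most $(eq/z)^z(hk)^z$ choices of the colors and edges. Hence
$$
\Pr[C_u]\le\left(\frac{e^2qhk\mu e^{-\mu}}{z}\right)^z\le\left(\frac{8e^2}{\ln k}\right)^z<k^{-5}.
$$
\qed

Each event is determined by the draws of at most $(hk)^2$ vertices, and each vertex is involved in at most $(hk)^2+2hk$ events.
So each event is mutually independent of all but at most $32k^4$ others. Lemma \ref{lll} completes the proof of Lemma \ref{first}. \qed

\subsubsection{Second Phase}
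Fix draws as in Lemma \ref{first}. Every vertex $u$ with $S(u)\ne\emptyset$ now chooses one more color, uniformly from $S(u)$ and
independently of the other vertices. Let $L(u)$ consist of this color and the colors drawn by $u$ in the first phase.

Let $c$ be scarce in $f$. Then $c\in S(u)$ for every $u\in f$, so the expected number of vertices of $f$ that choose $c$ is at least $\ln^3k$.
By the Chernoff bound, the event that fewer than $2\ln k$ of them choose $c$ has probability at most $e^{-(\ln^3k)/8}$.
This event is mutually independent of all but at most $q(hk)^2\le8k^3$ other events of the same kind.
By Lemma \ref{lll}, we may assume that none of them occurs.

Now consider an edge $f$ and a set $X$ with $|X|\le k$. If $|X|<\ln k$ and $X$ contains a color scarce in $f$, then
at least $2\ln k\ge h|X|$ vertices of $f$ have that color in their lists. All other sets $X$ are covered by Lemma \ref{first}.
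This proves Lemma \ref{main}. \qed

\subsubsection{Third Phase}
Let $G$ have maximum degree at most $\Delta$, and put $k=\lceil\Delta/h\rceil$.
For each vertex $v$, extend its neighborhood to a set $f_v$ of size $hk$ by adding new vertices that are used only once.
Apply Lemma \ref{main} to the hypergraph with edges $f_v$, whose vertex set includes all of $V(G)$.
Choose a set $P(v)\subseteq[q]\setminus L(v)$ of exactly $k$ colors.

For $J\subseteq f_v$ write $L(J)=\bigcup_{u\in J}L(u)$ and $X=P(v)\setminus L(J)$. No vertex of $J$ has a color of $X$, so
$$
|J|\le hk-(h|X|-5)=h|P(v)\cap L(J)|+5 .
$$
By Hall's theorem, all but at most five neighbors $u$ of $v$ can be given a color $\phi_v(u)\in L(u)\cap P(v)$
so that no color is used more than $h$ times.

For the incidence chromatic number take $h=1$. Color the arc from $u$ to $v$ with $\phi_v(u)$ whenever this is defined.
The arcs entering $v$ get distinct colors outside $L(v)$, and the arcs leaving $v$ get colors in $L(v)$.
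The uncolored arcs form a digraph with maximum indegree at most $5$. By Lemma \ref{left},
$$
\chi_i(G)\le q+15\le\Delta+\ln\Delta+5\ln\ln\Delta+18 .
$$

For the star arboricity take $h=2$. We choose the orientation only now, after the lists are known.
Extend $\phi_v$ to all neighbors of $v$ using three dummy colors, each at most twice.
Form a bipartite graph between the edges of $G$ and the pairs (vertex, color), by joining the edge $uv$ to $(v,\phi_v(u))$ and to $(u,\phi_u(v))$.
Every edge of $G$ has degree $2$ in this graph and every pair has degree at most $2$. Hence there is a matching that covers all edges of $G$.

If $uv$ is matched to $(v,c)$, direct it towards $v$ and color it $c$. As before, the arcs with colors in $[q]$ form a galaxy coloring.
The arcs with dummy colors form a digraph with maximum indegree at most $3$, which we recolor by Lemma \ref{left}. Thus
$$
\st(G)\le q+9\le\frac{\Delta+\ln\Delta+5\ln\ln\Delta}{2}+12 .
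$$
This proves the upper bounds in Theorem \ref{t1}. \qed

\subsection{The case of bounded arboricity}\label{arb}
Put $\lambda=\sqrt{\ln\Delta}$. Here we only assume that $\Delta\ge k$ and $\lambda=o(k)$.
A graph with arboricity at most $k$ has an orientation with maximum indegree at most $k$.
So let $D$ be a digraph with maximum indegree at most $k$ and maximum outdegree at most $\Delta$.

Fix $0<\epsilon<1$, and fix $0<\delta\le\epsilon/8$ with $(2\delta)^{\epsilon/2}\le e^{-2}$. Put
$$
t=\lceil(1+\epsilon)(\ln k+\lambda)\rceil,\qquad r=\lceil\lambda\rceil,\qquad m=\lceil\epsilon t\rceil,\qquad q=k+t+r .
$$
Then $t=o(k)$ and $\mu=kt/q=(1-o(1))t$. Extend the in-neighborhood of each vertex $v$ to a set $f_v$ of size $k$, again using new vertices.
Every vertex $u$ draws $t$ colors from $[q]$ uniformly and independently, and these form its list $L(u)$.
Call $f=f_v$ {\em bad} if one of the following holds:
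\begin{enumerate}
\item[(i)] some $J\subseteq f$ with $m<|J|\le\delta k$ has $|L(J)|\le|J|+t$;
\item[(ii)] some $X\subseteq[q]$ with $r\le|X|\le(1-\delta/2)k$ has $|N_f(X)|\le|X|$.
\end{enumerate}

\begin{claim}
The probability that $f$ is bad is at most $5/(k^2\Delta)$.
\end{claim}
\pf We use Lemma \ref{draw} with $h=1$. Note that $e^{-2t^2}\le1/(k^2\Delta)$.
By part (b), the probability of (i) is at most $\sum_{j>m}(2\delta)^{tj/2}\le2e^{-2t^2}$.

For (ii), write $x=|X|$. We have
$$
(1-\delta)\mu-\ln(e\mu q)\ge(1-2\delta)t-\ln k\ge\lambda+\frac\epsilon2\ln k .
$$
So by part (a), the range $r\le x\le\delta k$ contributes at most
$$
\sum_{x\ge r}\left(e\mu qe^{-(1-\delta)\mu}\right)^x\le2e^{-\lambda^2-(\epsilon/2)\lambda\ln k}\le\frac{2}{k^2\Delta},
$$
where we used $\lambda\to\infty$. Each $x$ with $\delta k<x\le(1-\delta/2)k$ contributes at most
$(2e^2\delta^{-1}\mu e^{-\delta\mu/2})^x\le e^{-\delta^2\mu k/3}$. Since $t=o(k)$, these terms sum to at most $e^{-2t^2}$. \qed

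Each $f_v$ meets at most $k\Delta$ other sets $f_w$. By Lemma \ref{lll}, we may assume that no $f_v$ is bad.
Choose $P(v)\subseteq[q]\setminus L(v)$ of size $k+r$.

Suppose that some $J\subseteq f_v$ has $|P(v)\cap L(J)|<|J|-m$. If $|J|\le\delta k$, then (i) holds, because only $t$ colors lie outside $P(v)$.
If $|J|>\delta k$, take $X\subseteq P(v)\setminus L(J)$ of size $k+r-|J|$. Then $r\le|X|\le(1-\delta/2)k$ and
$|N_{f_v}(X)|\le k-|J|\le|X|$, so (ii) holds. Hence there is no such $J$.

By Hall's theorem, all but at most $m$ of the arcs $uv$ entering $v$ can be given distinct colors, with the color of $uv$ in $L(u)\cap P(v)$.
Together with Lemma \ref{left}, this gives a galaxy coloring of $D$ with
$$
q+3m\le k+(1+8\epsilon)(\ln k+2\lambda)
$$
colors. This proves the upper bound in Theorem \ref{t2}. \qed

\section{Random constructions}

\subsection{A random bipartite graph}
Algor and Alon \cite{AA} observed that a large domination number forces a large star arboricity, and random regular graphs
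are known to have asymptotically the largest possible domination number \cite{AW}. We need the following quantitative version. Put
$$
\alpha=\frac{\ln k-5\ln\ln k}{k},\qquad\beta=\frac{2\ln^2k}{k},\qquad n=k^2 .
$$

\begin{lemma}\label{bip}
For large $k$ there is a bipartite graph $G_k$ with sides $A,B$ of size $n$, maximum degree at most $k$ and at least $(k-1)n$ edges,
with the following property. For every set $S$ of at most $\alpha n$ vertices on one side, more than $\beta n$ vertices on the other
side have no neighbor in $S$.
\end{lemma}
\pf Take the union of $k$ independent uniformly random perfect matchings between $A$ and $B$, and merge parallel edges.
The expected number of edges lost is at most $\binom k2<n/2$. So with probability at least $1/2$, at least $(k-1)n$ edges remain.

Fix $S\subseteq A$ of size $\lfloor\alpha n\rfloor$ and $T\subseteq B$ of size $\lfloor\beta n\rfloor$.
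Take $\lceil n/\ln k\rceil$ vertices of $B\setminus T$ and expose their partners, one vertex at a time.
Given the past, the partners of the current vertex in the $k$ matchings are independent, and each lies in $S$ with probability at most
$\alpha/(1-1/\ln k)\le\alpha+2/k$. So the current vertex has no neighbor in $S$ with probability at least
$e^{-\alpha k-3}=e^{-3}(\ln^5k)/k$.

It follows that $S$ dominates $B\setminus T$ with probability at most $\exp(-e^{-3}k\ln^4k)$.
There are at most $(e/\beta)^{2\beta n}\le\exp(4k\ln^3k)$ pairs $(S,T)$, and the same argument applies with the sides exchanged.
Hence the last property holds with probability $1-o(1)$. \qed

\noindent{\bf The lower bounds in Theorem \ref{t1}:}\,
Take $k=\Delta$. A set of at most $2\alpha n$ vertices has at most $\alpha n$ vertices on one of the sides.
Since $\beta>2\alpha$, it cannot be a dominating set of $G_k$.
The centers of a spanning star forest, including its isolated vertices, form a dominating set.
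So every star forest in $G_k$ has at most $2n(1-\alpha)$ edges. Both $2\,\st(G_k)$ and $\chi_i(G_k)$ are therefore at least
$$
\frac{2(k-1)n}{2n(1-\alpha)}\ge k+\alpha k-2=\Delta+\ln\Delta-5\ln\ln\Delta-2 .
$$
This completes the proof of Theorem \ref{t1}. \qed

The same graph gives the first term in Theorem \ref{t2}.

\begin{lemma}\label{lnk}
For large $k$, $\st(k,3k)\ge k+\ln k-5\ln\ln k-3$.
\end{lemma}
\pf Order $A$, and add to $G_k$ all edges between vertices of $A$ that are at most $k$ positions apart.
This adds at least $(k-1)n$ edges, and the maximum degree is at most $3k$.
If $A$ is listed before $B$, each vertex has at most $k$ earlier neighbors. So the arboricity is at most $k$.

Let $s=\lfloor\alpha k\rfloor-2$, and suppose that some orientation has a galaxy coloring with $k+s$ colors.
Let $S_c$ be the set of vertices of $A$ with no entering arc of color $c$. Every added edge enters a vertex of $A$, so
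$\sum_c|S_c|\le(s+1)n\le(\alpha k-1)n$. Hence at least $1/\alpha\ge k/\ln k$ colors have $|S_c|\le\alpha n$.

An arc of color $c$ that enters $B$ must leave $S_c$. So each of these colors is used on at most $2n-\beta n$ arcs,
while every color is used on at most $2n$ arcs. The number of edges is thus at most $2n(k+s)-2n\ln k<2(k-1)n$, a contradiction. \qed

\subsection{An iterated random hypergraph}
Fix $0<\epsilon\le1/4$ and put $\lambda=\sqrt{\ln\Delta}$, where $\lambda=o(k)$.
If $\lambda<\epsilon\ln k$, Lemma \ref{lnk} gives $\st(k,\Delta)\ge k+(1-3\epsilon)(\ln k+2\lambda)$.
So assume that $\lambda\ge\epsilon\ln k$, and put
$$
s=\lfloor(1-\epsilon)(\ln k+2\lambda)\rfloor,\qquad q=k+s,\qquad n=\lceil\exp(s^{3/2})\rceil,\qquad M=\lceil\Delta^{1-\epsilon/2}\rceil .
$$
We will show that $\st(k,\Delta)>q$. Note that $(\ln k)/2\le s=o(k)$ and $s=O(\lambda)$. In particular, $k$, $q$ and $n$ are all $\Delta^{o(1)}$.

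Given lists of colors, a set of vertices {\em misses} a color if none of its vertices has that color in its list.

\begin{lemma}\label{miss}
Let $t\ge0$ and $b\ge1$ be integers with $t+b=s+1$. Suppose that each of $n$ vertices has a list of at most $t$ colors from a palette of
at least $k$ colors. Then a uniformly random set $f$ of $k$ vertices misses at least $b$ colors of the palette with probability at least $\Delta^{-1+\epsilon}$.
\end{lemma}
\pf Put $\tau=\max\{t-\ln k,0\}$. Since $s+1-\ln k\le2(1-\epsilon)\lambda$, the inequality of the arithmetic and geometric means gives
$b\tau\le(1-\epsilon)^2\lambda^2$. As $s=O(\lambda)$, it suffices to prove that the probability is at least $\exp(-b\tau-o(s^2))$.

Suppose first that $s\ge\ln^2k$. A random set of $b$ colors is disjoint from a given list with probability at least
$\xi=(1-t/(k-b))^b$, and $\xi\ge e^{-s}$. So some set of $b$ colors is disjoint from at least $\xi n$ lists.
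Since $k^2\le\xi n/2$, the set $f$ misses these $b$ colors with probability at least
$$
(\xi-k/n)^k\ge\xi^k/2=\exp(-bt-o(s^2)).
$$
This is enough, because $bt\le b\tau+b\ln k$ and $b\ln k=o(s^2)$.

Now suppose that $s<\ln^2k$. Let $f^*$ contain each vertex independently with probability $p=(1+k^{-1/3})k/n$.
Let $V_c$ be the set of vertices whose lists contain $c$. Since $\sum_c|V_c|\le tn$, at least $k/(t+1)$ colors have $|V_c|\le(t+1)n/k$.
From these colors form $b$ disjoint groups, each of size $g=\lfloor k/(s+1)^2\rfloor$.

For colors $c,c'$ in one group, put $w_{cc'}=-|V_c\cap V_{c'}|\ln(1-p)$. Then $0\le w_{cc'}\le w_{cc}\le t+2$.
Since the lists have size at most $t$, we also have $\sum_{c'}w_{cc'}\le t(t+2)$.
The set $f^*$ misses $c$ with probability $e^{-w_{cc}}$. Let $Z$ be the sum of $e^{w_{cc}}$ over the colors $c$ of the group that $f^*$ misses.
Then $E[Z]=g$, and by convexity
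$$
E[Z^2]=\sum_{c,c'}e^{w_{cc'}}\le\sum_{c,c'}\left(1+\frac{e^{t+2}}{t+2}\,w_{cc'}\right)\le g^2+gte^{t+2}.
$$
Hence $f^*$ misses some color of the group with probability at least
$$
\frac{E[Z]^2}{E[Z^2]}\ge\frac{1}{1+te^{t+2}/g}\ge s^{-4}e^{-\tau}.
$$
These $b$ events are decreasing in $f^*$, so by the Harris--Kleitman inequality (see \cite{AS}) the probability that all of them occur is at least the
product of their probabilities. Thus $f^*$ misses at least $b$ colors with probability at least $\exp(-b\tau-4b\ln s)$, which is at least $\exp(-O(\ln^4k))$.

By the Chernoff bound, $\Pr[|f^*|<k]\le\exp(-k^{1/3}/4)$, which is less than half of the last estimate.
Given that $|f^*|\ge k$, a uniformly random $k$-subset of $f^*$ is distributed as $f$, and it misses every color that $f^*$ misses.
The required bound follows. \qed

\begin{lemma}\label{hyp}
There is a $k$-uniform hypergraph $F$ with $n$ vertices and $M$ edges that has the following property.
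Let $R\subseteq[q]$ with $|R|\le s$, and give each vertex a list of $s$ colors from $[q]$ that contains $R$.
Then more than $qn$ edges of $F$ miss at least $|R|+1$ colors.
\end{lemma}
\pf Choose the $M$ edges uniformly and independently. Fix $R$ and the lists.
Apply Lemma \ref{miss} to the palette $[q]\setminus R$, with $R$ removed from the lists, $t=s-|R|$ and $b=|R|+1$.
The number of edges that miss at least $b$ colors is binomial with mean at least $\Delta^{\epsilon/2}\ge2qn$.
So it is at most $qn$ with probability at most $\exp(-\Delta^{\epsilon/2}/8)$.
There are at most $2^qq^{sn}=\exp(\Delta^{o(1)})$ choices of $R$ and the lists, and the union bound finishes the proof. \qed

\noindent{\bf The lower bound in Theorem \ref{t2}:}\,
We build a graph from {\em blocks}, each an independent set of $n$ vertices, arranged in levels $0,1,\ldots,s+2$.
Level $0$ consists of one block. On each block $W$ of level at most $s+1$, place a copy of $F$.
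For each edge $f$ of this copy, create a new block $W_f$ on the next level and join all its vertices to all vertices of $f$.
Each vertex has at most $k$ neighbors on earlier levels, so the arboricity is at most $k$. The maximum degree is at most $k+Mn\le\Delta$.

Suppose that some orientation has a galaxy coloring with colors from $[q]$.
Call a block {\em $r$-restricted} if there are a set $R$ of $r$ colors and, for each vertex $v$ of the block, a set $L(v)\supseteq R$ of exactly
$s$ colors that contains the colors of all arcs leaving $v$. Clearly no block is $(s+1)$-restricted.

Call an edge $f$ of the copy of $F$ on $W$ {\em forward} if all arcs between $f$ and $W_f$ are directed towards $W_f$.
At most $qn$ arcs enter $W$, so all but at most $qn$ of these edges are forward.
If $f$ is forward and $v\in W_f$, the arcs from $f$ to $v$ have $k$ distinct colors. Let $L(v)$ consist of the other $s$ colors.
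Then $L(v)$ contains the colors of all arcs leaving $v$. Since $M>qn$, some block of level $1$ is $0$-restricted.

Let $r\le s$, and let $W$ be an $r$-restricted block of level $r+1$. By Lemma \ref{hyp}, some forward edge $f$ on $W$ misses a set $R'$ of $r+1$ colors.
No arc leaving $f$ has a color in $R'$, so $R'\subseteq L(v)$ for every $v\in W_f$. Thus $W_f$ is an $(r+1)$-restricted block of level $r+2$.
By induction, some block of level $s+2$ is $(s+1)$-restricted, a contradiction.

Therefore $\st(k,\Delta)>q$. As $\epsilon$ was arbitrary, this completes the proof of Theorem \ref{t2}. \qed

\section{Concluding remarks}
\begin{itemize}
\item
The maximum of $\st(G)-a(G)$ over graphs with maximum degree at most $\Delta$ is $(1+o(1))\ln\Delta$.
This is the sharp form of the theorem of Alon, McDiarmid and Reed.
For the upper bound, use $\st(G)\le2a(G)$ when $a(G)\le\ln\Delta$, and Section \ref{arb} otherwise.
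For the lower bound, use Lemma \ref{lnk} with $k=\lfloor\Delta/3\rfloor$.
The excess can thus be about twice as large as it is for regular graphs.
\item
The function $\st(k,\Delta)$ is nondecreasing in $\Delta$ and is at most $2k$. So Theorem \ref{t2} implies that
$$
\st(k,\Delta)-k=\Theta\left(\min\{k,\ \ln k+\sqrt{\ln\Delta}\}\right)
$$
for all large $k$ and all $\Delta\ge3k$. We have not determined the constant when $\ln\Delta$ is of order $k^2$.
\item
The proof for $h=1$ applies to in-neighborhoods without change. Hence, for large $k$, every digraph with no parallel arcs whose indegrees and outdegrees are at most $k$
has a galaxy coloring with at most $k+\ln k+5\ln\ln k+18$ colors.
\item
The one-phase argument of Section \ref{arb} already gives $\chi_i(\Delta)\le\Delta+(1+o(1))\ln\Delta$.
The second phase is what reduces the error to $O(\ln\ln\Delta)$. We have not optimized the coefficient $5$.
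It remains open whether $(\chi_i(\Delta)-\Delta-\ln\Delta)/\ln\ln\Delta$ has a limit.
\end{itemize}

\end{document}
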